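\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}

\title{Poisson Boundaries of Planar Graphs via Ambiguous Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the boundary of the rectangle tiling of a plane network is its Poisson boundary, a theorem of Georgakopoulos, in the general form due to Hutchcroft and Peres. The main step is deterministic and does not involve harmonicity: at all but countably many boundary points, a function on the vertices has at most one limit along paths. The theorem then follows from martingale convergence. The same argument covers circle packings, irreversible planar Markov chains and networks that are roughly isometric to planar graphs.
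\end{abstract}

\maketitle

\section{Introduction}

Brooks, Smith, Stone and Tutte \cite{BSST40} showed how the electric current in a finite planar graph gives rise to a tiling by squares. Benjamini and Schramm \cite{BS96b} built such a tiling for every transient, uniquely absorbing plane graph. It lies in a cylinder $\R/\eta\Z\times[0,1]$, with a square for each edge and a horizontal segment for each vertex. When the degrees are bounded, they showed that the random walk converges to the top of the cylinder, and asked whether all bounded harmonic functions arise from functions on this circle. Georgakopoulos \cite{G13} proved that they do. Hutchcroft and Peres \cite{HP17}, adapting an argument of Angel, Hutchcroft, Nachmias and Ray \cite{AHNR16}, later found a much shorter proof, which is the simplest that we know of in the literature.

The purpose of this paper is to give a simpler proof of their version of the theorem \cite[Theorem 1.1]{HP17}. A \textbf{network} is a connected, locally finite graph $G=(V,E)$, with loops and parallel edges allowed, whose edges carry conductances $c(e)>0$. Its random walk $\langle X_n\rangle_{n\geq0}$ leaves each vertex along an edge chosen with probability proportional to conductance. A function $h:V\to\R$ is \textbf{harmonic} if $h(v)=E_v[h(X_1)]$ for all $v$. For a network the squares become rectangles. We write $I(v)\subseteq\R/\eta\Z$ for the arc occupied by the segment of $v$, write $|I(v)|$ for its length, and fix an arbitrary point $\theta(v)\in I(v)$. Section~\ref{sec:tiling} has the precise definitions.

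\begin{thm}[The Poisson boundary of a rectangle tiling]\label{thm:main}
Let $G$ be a transient, uniquely absorbing plane network, with rectangle tiling in $\R/\eta\Z\times[0,1]$. Assume that, almost surely, $\theta(X_n)$ has a limit $\xi$ and $|I(X_n)|\to0$. Then every bounded harmonic function $h$ on $G$ has the form
\begin{equation}\label{eq:rep}
h(v)=E_v[f(\xi)],\qquad v\in V,
\end{equation}
for some bounded Borel function $f:\R/\eta\Z\to\R$.
\end{thm}

Here is the argument. Two disjoint connected sets of vertices cannot both reach the same four points of the circle, because they would have to cross. For each rational $q$, the sets $\{h>q\}$ and $\{h\leq q\}$ have countably many components, so only countably many points of the circle can be reached from both sets. The point $\xi$ has no atoms and therefore avoids all of these points. Hence $\xi$ determines $\lim_n h(X_n)$, and taking expectations gives \eqref{eq:rep}.

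The deterministic part, Proposition~\ref{prop:ambiguous}, is a version for graphs of Bagemihl's \emph{ambiguous point theorem} \cite{Bag55}. That theorem implies that an arbitrary function on the disc can have two different limits along arcs at only countably many boundary points. Both the statement and the passage from functions to sets are borrowed from that classical setting; see also \cite{BP61} on the resulting boundary functions. On a graph the proof takes a few lines, since there are only countably many components. Our contribution is the observation that this fact identifies the Poisson boundary.

Planarity and the sets where a harmonic function is large already play a part in \cite{G13,AHNR16,HP17}. The proof in \cite{HP17} first establishes a path-hitting criterion, using invariant events and a rate of convergence chosen to make a certain set Borel. It then verifies the criterion by running a second walk from the root and a further walk from each $X_k$, and studying conditional hitting probabilities. The proof in Section~\ref{sec:poisson} needs none of these steps. It shares with \cite{HP17} two basic facts about the tiling: paths with alternating limits meet, and $\xi$ has no atoms. In \cite{HP17} the first is treated as evident and the second is quoted from \cite{G13}. We prove both in Section~\ref{sec:tiling}, so that the only result about tilings that we quote is their existence.

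\subsection{Circle packing}
A transient, simple, bounded degree triangulation of the plane can be circle packed in the unit disc $\D$ \cite{HS95}. If it is drawn with straight edges between the centres, the walk converges to a point of $\partial\D$ whose law has no atoms \cite{BS96a}. Angel, Barlow, Gurel-Gurevich and Nachmias \cite{ABGN16} showed that $\partial\D$ is then the Poisson boundary. This is a case of the next theorem, which corresponds to \cite[Theorem 1.3]{HP17}.

\begin{thm}[Planar Markov chains]\label{thm:markov}
Let $(V,P)$ be a Markov chain in which every state can be reached from a state $\rho$. Join distinct states $u,v$ by an edge if $P(u,v)+P(v,u)>0$, and suppose that this graph is embedded in $\D$. Assume that the curve traced by the chain converges almost surely to a point $\xi\in\partial\D$ whose law has no atoms. Then every bounded harmonic function has the form \eqref{eq:rep} for some bounded Borel function $f:\partial\D\to\R$.
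\end{thm}

For straight edges, the curve converges as soon as its vertices do. For arbitrary embeddings one must ask for convergence of the curve, as we explain at the end of Section~\ref{sec:poisson}.

\subsection{Rough isometries}
Let $G=(V,E)$ and $G'=(V',E')$ be connected graphs with graph distances $d$ and $d'$. A map $\phi:V\to V'$ is a \textbf{rough isometry} if, for some $\alpha,\beta>0$, every vertex of $G'$ is within distance $\beta$ of $\phi(V)$ and
\[
\alpha^{-1}d(u,v)-\beta\leq d'(\phi(u),\phi(v))\leq\alpha d(u,v)+\beta\qquad\text{for all }u,v\in V.
\]
For each pair of neighbours $u,v$ in $G$, fix a shortest path from $\phi(u)$ to $\phi(v)$. Concatenating these paths along the walk produces a path $\Phi(X)$ in $G'$. A network has \textbf{bounded local geometry} if its degrees, conductances and resistances $1/c(e)$ are bounded. Since Proposition~\ref{prop:ambiguous} applies to functions that are not harmonic, it also gives the identification of the boundary in \cite[Theorem 1.2]{HP17}.

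\begin{thm}[Roughly planar networks]\label{thm:rough}
Let $\phi$ be a rough isometry from a network $G$ of bounded local geometry to a simple, locally finite graph $G'$ embedded in $\D$. Assume that the curve traced by $\Phi(X)$ converges almost surely to a point $\xi\in\partial\D$ whose law has no atoms. Then every bounded harmonic function on $G$ has the form \eqref{eq:rep} for some bounded Borel function $f:\partial\D\to\R$.
\end{thm}

We do not revisit the construction of such embeddings \cite{BS96a,HP17}, or the results of \cite{ABGN16,HP17} on the Martin boundary.

\section{Background}

\subsection{Notation}\label{sec:notation}
All graphs are countable. A \textbf{path} is a sequence of vertices in which consecutive terms are equal or adjacent. The \textbf{components} of a set of vertices are those of the subgraph it induces. The symbols $P_v$ and $E_v$ refer to the chain started at $v$. It is enough to assume the hypotheses of our theorems under $P_\rho$ for a root $\rho$. Indeed, each $v$ is reached from $\rho$ with positive probability, so by the Markov property convergence and the absence of atoms pass from $P_\rho$ to $P_v$.

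Each of the next two subsections defines what it means for a path $\langle v_n\rangle_{n\geq0}$ to converge to a point of a circle $\T$. Neither notion is affected by adding or deleting finitely many initial terms. We say that such a notion of convergence has the \textbf{crossing property} if the following holds.

\begin{quote}
Let $x_1,x_2,x_3,x_4\in\T$ be distinct and in cyclic order. If the two halves of one doubly infinite path converge to $x_1$ and $x_3$, and those of another converge to $x_2$ and $x_4$, then the two paths share a vertex.
\end{quote}

\subsection{Embeddings}\label{sec:embedding}
An \textbf{embedding} of a graph is a continuous injection $z$, into the plane, of the space obtained by regarding each edge as a unit interval. We do not require it to be proper. A \textbf{plane network} is a network with an embedding. It is \textbf{uniquely absorbing} if, whenever a finite subgraph is removed from the plane, exactly one of the remaining regions has positive probability of containing the walk from some time on.

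We need one standard consequence of the Jordan curve theorem: if $x_1,\dots,x_4\in\partial\D$ are distinct and in cyclic order, then every curve in $\overline\D$ from $x_1$ to $x_3$ meets every curve in $\overline\D$ from $x_2$ to $x_4$.

For a simple graph embedded in $\D$, say that a path \textbf{converges} to $x\in\partial\D$ if the curve that follows its edges converges to $x$. The curves of two paths can meet only if the paths share a vertex, so this notion has the crossing property.

\subsection{Rectangle tilings}\label{sec:tiling}
Let $G$ be a transient, uniquely absorbing plane network with root $\rho$. Define the \textbf{height} $y(v)\in[0,1)$ and the constant $\eta>0$ by
\[
y(v)=P_v(X_n\neq\rho\text{ for all }n\geq0),\qquad \eta=\sum_{u}c(\rho,u)y(u),
\]
where $c(u,v)$ is the total conductance between $u$ and $v$. Then $y(\rho)=0$ and $y$ is harmonic off $\rho$. Moreover $y(X_n)\to1$ almost surely, because $1-y(X_n)$ is a non-negative supermartingale whose mean, the probability of visiting $\rho$ at or after time $n$, tends to zero.

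Label the endpoints of each edge $e$ so that $y(e^-)\leq y(e^+)$. The \textbf{rectangle tiling} \cite{BS96b} (see \cite{G13} and \cite[\S2.3]{HP17} for networks) is a family of rectangles
\[
S(e)=I(e)\times[y(e^-),y(e^+)]\subseteq\R/\eta\Z\times[0,1),\qquad e\in E.
\]
We use only the following properties, in which an arc may be a point or the whole circle.
\begin{enumerate}
\item $I(e)$ is a closed arc of length $c(e)(y(e^+)-y(e^-))$.
\item The rectangles have disjoint interiors.
\item For each vertex $v$, the union $I(v)$ of the arcs of the edges at $v$ is an arc. If $|I(v)|>0$, then $I(v)$ is covered by the arcs of the edges that join $v$ to higher vertices.
\end{enumerate}
Say that a path $\langle v_n\rangle_{n\geq0}$ \textbf{converges} to $x\in\R/\eta\Z$ if $y(v_n)\to1$, $\theta(v_n)\to x$ and $|I(v_n)|\to0$. Under the hypotheses of Theorem~\ref{thm:main}, the walk converges to $\xi$ in this sense almost surely. The next two lemmas are the known facts mentioned in the introduction.

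\begin{lemma}\label{lem:crossing}
Convergence in the rectangle tiling has the crossing property.
\end{lemma}

\begin{proof}
Call $v$ \emph{wide} if $|I(v)|>0$, and in that case let $T(v)$ be the union of the rectangles of the edges joining $v$ to higher vertices. By (3), these finitely many rectangles stand side by side on the base $I(v)\times\{y(v)\}$, so $T(v)$ has connected interior. By (1), a vertex that is not wide has the same height as all its neighbours. In particular, a convergent path visits wide vertices infinitely often.

Let $u$ and $v$ be successive wide vertices on a path. If their heights differ, say $y(u)<y(v)$, then they are joined by an edge $e$, and the top side of $S(e)\subseteq T(u)$ lies in the base of $T(v)$. If their heights agree, then their bases meet, since neighbours have intersecting arcs and the arcs of the intervening vertices are single points. In both cases the interiors of $T(u)$ and $T(v)$ lie in one component of the interior of $T(u)\cup T(v)$.

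Now let $\gamma$ be a doubly infinite path whose halves converge to $x$ and $x'$, and let $T(\gamma)$ be the union of $T(v)$ over its wide vertices. Choose an interior point of each such $T(v)$, and join successive points within the interior of $T(u)\cup T(v)$. This gives a curve in the interior of $T(\gamma)$. Its ends converge to $(x,1)$ and $(x',1)$, since $T(v)\subseteq I(v)\times[y(v),1)$.

View the cylinder as an annulus in $\overline\D$ with top circle $\partial\D$. If $\gamma$ and $\gamma'$ have alternating limits, their curves meet, so $T(\gamma)\cap T(\gamma')$ has positive area. By (2), $T(u)\cap T(v)$ has zero area when $u\neq v$. Hence $\gamma$ and $\gamma'$ share a vertex.
\end{proof}

\begin{lemma}[{\cite{BS96b}, \cite[Lemma 6.2]{G13}}]\label{lem:atoms}
Under the hypotheses of Theorem~\ref{thm:main}, we have $P_\rho(\xi\in J)\leq|J|/\eta$ for every open arc $J$. In particular, $\xi$ has no atoms.
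\end{lemma}

\begin{proof}
We use the usual device of cutting the tiling along a level. Let $t\in(0,1)\setminus y(V)$, and let $E_t$ be the set of edges with $y(e^-)<t<y(e^+)$. Subdivide each $e\in E_t$ by a vertex $w_e$ of height $t$, giving the lower and upper parts conductances $|I(e)|/(t-y(e^-))$ and $|I(e)|/(y(e^+)-t)$. The currents are unchanged, so $y$ is still harmonic off $\rho$. By the series law, we recover $X$ from the new walk by erasing the new vertices and the excursions $u,w_e,u$. In particular, the new walk from any vertex below height $t$ hits $W=\{w_e:e\in E_t\}$ almost surely.

Let $c'(u)$ be the total conductance at $u$ in the new network, and let $g$ be the Green function of the walk killed on $W$. If $y(u)<t$, optional stopping shows that the walk from $u$ hits $W$ before $\rho$ with probability $y(u)/t$. Thus the walk from $\rho$ hits $W$ before returning with probability $\eta/(tc'(\rho))$, and by reversibility
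\[
\frac{g(\rho,u)}{c'(u)}=\frac{g(u,\rho)}{c'(\rho)}=\Big(1-\frac{y(u)}{t}\Big)\frac{t}{\eta}=\frac{t-y(u)}{\eta}.
\]
Taking $u=e^-$ and multiplying by the conductance from $e^-$ to $w_e$, we see that the walk from $\rho$ first hits $W$ at $w_e$ with probability $|I(e)|/\eta$.

Let $A_t$ be the event that $I(X_n)\subseteq J$ whenever $X_n$ is an endpoint of an edge of $E_t$. On $A_t$, the first $w_e$ to be hit has $I(e)\subseteq J$. The arcs of the edges of $E_t$ have disjoint interiors by (2), so $P_\rho(A_t)\leq|J|/\eta$. If $\xi\in J$, then $I(X_n)\subseteq J$ for all but finitely many $n$, and so, by local finiteness, $A_t$ holds for all $t$ close to $1$. Apply Fatou's lemma along a sequence $t\uparrow1$.
\end{proof}

\section{The Poisson Boundary}\label{sec:poisson}

\begin{prop}[Ambiguous points]\label{prop:ambiguous}
Let $G=(V,E)$ be a countable graph, with a notion of convergence of paths to a circle $\T$ that has the crossing property. For every bounded function $h:V\to\R$, there are a bounded Borel function $f:\T\to\R$ and a countable set $N\subseteq\T$ such that
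\[
\lim_{n\to\infty}h(v_n)=f(x)
\]
whenever the path $\langle v_n\rangle_{n\geq0}$ converges to a point $x\notin N$ and the limit on the left exists.
\end{prop}

\begin{proof}
For a connected set $C\subseteq V$, let $\Lambda(C)\subseteq\T$ be the closure of the set of limits of convergent paths in $C$. If $C$ and $D$ are disjoint connected sets, then
\begin{equation}\label{eq:three}
\#\big(\Lambda(C)\cap\Lambda(D)\big)\leq3.
\end{equation}
Otherwise, take four disjoint open arcs, in cyclic order, around four common points. There are paths in $C$ with limits in the first and third arcs, and since $C$ is connected they can be joined into a doubly infinite path in $C$. Do the same in $D$ with the second and fourth arcs. The two resulting paths are disjoint, contradicting the crossing property.

For any $U\subseteq V$, let $\partial U$ be the union of $\Lambda(C)$ over the components $C$ of $U$. This is a countable union of closed sets, and it contains the limit of every convergent path that eventually stays in $U$. We may assume that $0\leq h\leq1$. With $q$ ranging over $\Q\cap[0,1]$, put
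\[
f=\sup_q\; q\,\mathbf 1_{\partial\{h>q\}},\qquad N=\bigcup_q\big(\partial\{h>q\}\cap\partial\{h\leq q\}\big).
\]
Then $f$ is Borel, and $N$ is countable by \eqref{eq:three}.

Suppose that $\langle v_n\rangle_{n\geq0}$ converges to $x\notin N$ and that $h(v_n)\to\ell$. If $q<\ell$, the path eventually stays in $\{h>q\}$, so $x\in\partial\{h>q\}$. If $q>\ell$, then likewise $x\in\partial\{h\leq q\}$, and so $x\notin\partial\{h>q\}$. Therefore $f(x)=\ell$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:markov}]
In both settings the crossing property holds and $\xi$ has no atoms. For Theorem~\ref{thm:main} this is the content of Lemmas~\ref{lem:crossing} and~\ref{lem:atoms}, and for Theorem~\ref{thm:markov} it follows from Section~\ref{sec:embedding} and the hypothesis. Given a bounded harmonic function $h$, take $f$ and $N$ from Proposition~\ref{prop:ambiguous}. Under each $P_v$, almost surely the bounded martingale $h(X_n)$ converges and the path $\langle X_n\rangle_{n\geq0}$ converges to $\xi\notin N$. Hence $h(X_n)\to f(\xi)$ almost surely, and bounded convergence gives
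\[
h(v)=\lim_{n\to\infty}E_v[h(X_n)]=E_v[f(\xi)].\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rough}}

\begin{proof}
Let $h$ be a bounded harmonic function on $G$. For each $w\in V'$, choose $\psi(w)\in V$ with $d'(\phi(\psi(w)),w)\leq\beta$. Apply Proposition~\ref{prop:ambiguous} to the function $h\circ\psi$ on $G'$ to obtain $f$ and $N$. It suffices to show that, $P_v$-almost surely, $h\circ\psi$ tends to $\lim_n h(X_n)$ along $\Phi(X)$. This limit then equals $f(\xi)$ almost surely, and we finish as above.

Fix an integer $R\geq\alpha(\alpha+3\beta)$. If $w$ lies on the chosen path from $\phi(X_n)$ to $\phi(X_{n+1})$, then $d'(\phi(X_n),\phi(\psi(w)))\leq\alpha+2\beta$, so $d(X_n,\psi(w))\leq R$. We therefore need only check that
\[
D_n=\max\{|h(u)-h(X_n)|:d(u,X_n)\leq R\}
\]
tends to zero. Let $\delta>0$ be a lower bound for the transition probabilities between neighbours in $G$. Given $X_n$, the walk follows a shortest path to a vertex attaining this maximum with probability at least $\delta^R$. Writing $m_n=E_v[h(X_n)^2]$ and using the orthogonality of martingale increments, we obtain
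\[
\delta^RE_v[D_n^2]\leq\sum_{j=1}^RE_v\big[(h(X_{n+j})-h(X_n))^2\big]=\sum_{j=1}^R(m_{n+j}-m_n).
\]
The sequence $m_n$ is increasing and bounded, so the right side is summable in $n$. Hence $D_n\to0$ almost surely.
\end{proof}

\begin{remark}
Theorems 1.2 and 1.3 of \cite{HP17} are phrased in terms of convergence of the positions of the vertices. This implies convergence of the curve if, for each $\varepsilon>0$, only finitely many edges have diameter greater than $\varepsilon$. That is the case for the bounded degree circle packings used there.

For arbitrary embeddings, convergence of the vertices does not suffice. Label the vertices at depth $n$ of the rooted $4$-ary tree by pairs $(a,b)$ of binary strings of length $n$, with children extending their parent. Place them at distinct points $z(a,b)\in\D$ within distance $2^{-n}$ of $\exp(2\pi i\sum_k a_k2^{-k})$. These points do not accumulate in $\D$, so removing them and a finite polygonal forest leaves $\D$ connected. We can therefore draw the edges one at a time as polygonal arcs and obtain an embedding. Simple random walk from the root converges to a uniform end $(a,b)$, and $z(X_n)$ converges to a uniform point of $\partial\D$ that depends only on $a$. By symmetry, the limit of $z(X_n)$ has the same law from the vertices $(0,0)$ and $(0,1)$. However, the harmonic function $h(v)=P_v(\text{the limiting end has }b_1=1)$ satisfies $h(0,0)<1/2<h(0,1)$, so it is not of the form \eqref{eq:rep}. No such issue arises in Theorem~\ref{thm:main}, whose hypotheses are exactly those of \cite{HP17}.
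\end{remark}

\end{document}
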